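\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\title{A Short Proof that Steenrod Uniruledness Deforms\\ Rational Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rezchikov proved that a semipositive symplectic manifold which is Steenrod uniruled at suitable primes has a deformed rational quantum product. We give a simpler proof of the whole theorem, including the case of minimal Chern number one. The analysis of bubble trees is replaced by a dimension count for one simple sphere meeting one cycle, followed by linear algebra with the quantum connection.
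\end{abstract}

\section{Introduction}

This note reproves a theorem of Rezchikov \cite{Rez}, which converts a statement about quantum Steenrod operations in characteristic $p$ into the nonvanishing of a rational Gromov--Witten invariant.

Throughout, $(M,\omega)$ is a closed connected semipositive symplectic manifold of dimension $2n$, and $\mu\in H^{2n}(M)$ is the point class. The minimal Chern number is $N$, with $N=\infty$ if $c_1$ vanishes on $\pi_2(M)$. The Novikov ring $\Lambda_\F$ consists of series $\sum c_Aq^A$ over spherical classes $A\in H_2(M,\Z)$ with $A=0$ or $\omega(A)>0$, having finitely many terms below any given area. We assume that $\omega$ is nonzero on $\pi_2(M)$, since otherwise $\Lambda_\F=\F$ and there is nothing to prove. The rational quantum product is \emph{deformed} if it differs from the cup product on $H^*(M,\Lambda_\Q)$, that is, if some rational invariant $\langle x,y,z\rangle_A$ with $A\neq0$ is nonzero.

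The motivation comes from dynamics.

\begin{conjecture}[Chance--McDuff]
If some Hamiltonian diffeomorphism of $M$ has only finitely many periodic points, then the rational quantum product is deformed.
\end{conjecture}

McDuff \cite{McD} treated Hamiltonian circle actions. For pseudorotations, equivariant Floer theory leads to a conclusion of a different kind: $M$ is \emph{$\F_p$-uniruled}, meaning that the quantum Steenrod power of $\mu$ is not the classical one. This was shown for monotone $M$ and $p=2$ by Shelukhin \cite{She1,She2} and by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, and in general by Bai, Shelukhin, Wilkins and Xu \cite{BSWX}. The following theorem connects the two conclusions.

\begin{theorem}[Rezchikov]\label{thm:main}
The rational quantum product of $M$ is deformed in each of the following cases:
\begin{enumerate}
\item $M$ is monotone or has $N>1$, and is $\F_p$-uniruled for infinitely many primes $p$;
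\item $M$ is not monotone, has $N=1$, and is $\F_2$-uniruled.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Rez}, a mod $p$ Gromov--Witten invariant is set to zero by convention if one of its entries has no integral lift. We work with the chain-level mod $p$ invariants, which are the ones appearing in the relations of \cite{SW}. These need not be determined by the rational invariants. We make no assumption on torsion, and Step 1 of Section \ref{sec:two} is there only to deal with it.
\end{remark}

Two ideas are kept from \cite{Rez}. One is to factor $\mu$ and then apply the quantum Cartan relation and covariant constancy. The other is that spheres of small Chern number miss a generic point. For case 1, we drop the deformation of $\omega$ and the induction on its powers. The main saving is in case 2. There \cite{Rez} examines the strata of compactified moduli spaces one at a time, using the $h$-principle, a locally integrable almost complex structure and tangency conditions. We instead take $c_1(M)$ as one factor of $\mu$ and compute with the operator $\nabla^2+t\nabla$.

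That operator is the $2$-curvature of the quantum connection. Its appearance in Lemma \ref{lem:curv} is an elementary instance of Lee's conjecture \cite{Lee} that the quantum Steenrod operation of a divisor is a $p$-curvature. The conjecture has been proved in the Fano setting \cite{PS} and for Calabi--Yau threefolds \cite{BLP}; we use neither result. For monotone manifolds, the computation of the quantum Steenrod power of a divisor by degree considerations goes back to \cite{Wil} and \cite[Section 6]{SW}.

Section \ref{sec:background} lists the properties of the operations that we quote, and states three geometric lemmas. Sections \ref{sec:large} and \ref{sec:two} are algebraic and handle the two cases. Section \ref{sec:spheres} proves the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the rational product is undeformed. If $M$ is monotone or $N>1$, Proposition \ref{prop:large} shows that $M$ is $\F_p$-uniruled for at most finitely many $p$. A semipositive manifold which is not monotone has $N\geq n-2$ \cite[Lemma 1.1]{HS}, and no surface has $N=1$. So in the remaining case $n\in\{2,3\}$, and Proposition \ref{prop:two} shows that $M$ is not $\F_2$-uniruled.
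\end{proof}

\section{Background on Quantum Steenrod Operations}\label{sec:background}

Fix a prime $p$, and write $H^j=H^j(M,\F_p)$ and $\Lambda=\Lambda_{\F_p}$. The quantum product is
\[
x*y=\sum_A (x*_Ay)\,q^A,\qquad \int_M (x*_Ay)\,z=\langle x,y,z\rangle_A .
\]
It is associative and graded commutative with unit $1$. The operation $*_A$ has degree $-2c_1(A)$ and vanishes if $c_1(A)<0$. We call a class in $H^*$ \emph{integral} if it lifts to $H^*(M,\Z)$. If the rational product is undeformed, then $\langle x,y,z\rangle_A=0$ whenever $A\neq0$ and all three entries are integral.

Let $\F_p[[t,\theta]]$ be the cohomology of $B\Z/p$, with $|t|=2$ and $|\theta|=1$. Here $\theta^2=t$ if $p=2$, and $\theta^2=0$ otherwise. For $e\in H^2(M,\Z)$, the quantum connection on $H^*(M,\Lambda)[[t,\theta]]$ is
\[
\nabla_e=t\partial_e+e*,\qquad \partial_eq^A=(e\cdot A)\,q^A .
\]
Quantum Steenrod operations originate in \cite{Fuk,Wil}. In the form constructed by Seidel and Wilkins, they assign to $x\in H^*$ a $\Lambda[[t,\theta]]$-linear endomorphism $\Sigma_x=\sum_Aq^A\Sigma_{x,A}$ of the same module, written $Q\Sigma_x$ in \cite{SW}. We only use $x$ of even degree. We quote the following from \cite[Section 1c and Theorem 1.4]{SW}.
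\begin{enumerate}
\item[(S1)] $\Sigma_{x,A}$ has total degree $p|x|-2c_1(A)$, and $\Sigma_{x,0}$ is cup product with the total Steenrod power $St(x)$.
\item[(S2)] At $t=\theta=0$, the operator $\Sigma_x$ is quantum multiplication by $x^{*p}$.
\item[(S3)] $\Sigma_x\Sigma_y=\Sigma_{x*y}$, where $\Sigma_{\sum x_Aq^A}$ means $\sum q^{pA}\Sigma_{x_A}$.
\item[(S4)] $\Sigma_x$ commutes with $\nabla_e$ for every $e\in H^2(M,\Z)$.
\end{enumerate}
For $k\in\F_p$ we have $\Sigma_{kx}=k^p\Sigma_x=k\Sigma_x$, because $x$ is inserted $p$ times. For integral $e$ of degree two, $St(e)=e^p-t^{p-1}e$. For $p=2$, $St(x)=\sum_i\theta^{|x|-i}Sq^ix$. We write
\[
P(x)=\Sigma_x(1)=\sum_AP_A(x)\,q^A .
\]

\begin{definition}[\cite{She1}]
$M$ is \emph{$\F_p$-uniruled} if $P(\mu)\neq St(\mu)$, that is, if $P_A(\mu)\neq0$ for some $A\neq0$.
\end{definition}

We need three geometric facts. The first says that spheres of small Chern number miss small cycles.

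\begin{lemma}\label{lem:dim}
Let $A\neq0$, and let $x,y,z$ be homogeneous classes with $\int_M\Sigma_{x,A}(y)\,z\neq0$. Then $c_1(A)\geq0$, and each of $|x|,|y|,|z|$ is at most $2n-4+2c_1(A)$. In particular, $P_A(\mu)=0$ if $A\neq0$ and $c_1(A)\leq1$.
\end{lemma}

The other two are used only in case 2 of the theorem. They are the divisor axiom mod $2$ and the quantum version of the relation $Sq^{2j+1}=Sq^1Sq^{2j}$.

\begin{lemma}\label{lem:div}
Let $p=2$, let $c\in H^2$, and let $A$ satisfy $\omega(A)>0$ and $c_1(A)>0$.
\begin{enumerate}
\item[(a)] If $c\cdot A=0$ in $\F_2$, then $c*_Ax=0$ for all $x$.
\item[(b)] Suppose the rational product is undeformed. Then $\langle c,x,y\rangle_A=0$ if $x$ is integral and $y$ is either integral or of degree two.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bock}
For $p=2$, the coefficient of $\theta^{2k-1}$ in $P_A(\mu)$ is $Sq^1$ of the coefficient of $\theta^{2k}$. So if the $H^{2j}$-component of $P_A(\mu)$ vanishes, then its $H^{2j+1}$-component vanishes too.
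\end{lemma}

\section{The Point Class is Classical at Large Primes}\label{sec:large}

\begin{proposition}\label{prop:large}
Suppose that $M$ is monotone or has $N>1$, and that the rational product is undeformed. Then $P(\mu)=St(\mu)$ for all but finitely many $p$.
\end{proposition}

\begin{proof}
The polynomial $a\mapsto\int_Ma^n$ is nonzero at $[\omega]$, so there is $a\in H^2(M,\Z)$ with $K=\int_Ma^n\neq0$. Let $p>n$ be a prime which does not divide $K$, the order of the torsion of $H^*(M,\Z)$, or $N$ (when $N$ is finite). Every mod $p$ class is then integral, so $*$ is the cup product. By (S3),
\begin{equation}\label{eq:power}
K\,P(\mu)=\Sigma_a^n(1).
\end{equation}
Write $\ad_e$ for the commutator with cup product by $e$. The coefficient of $q^A$ in (S4) is
\[
\big((e\cdot A)\,t+\ad_e\big)\Sigma_{a,A}=0 .
\]
Since $\ad_e$ is nilpotent and multiplication by $t$ is injective, $\Sigma_{a,A}=0$ unless $p\mid e\cdot A$ (compare \cite[Lemma 1.2]{SW}). In either case $\ad_e\Sigma_{a,A}=0$. Taking $e=c_1(M)$ and then $e=a$, we find that $\Sigma_a$ only involves classes with $p\mid c_1(A)$, and that it commutes with cup product by $a$.

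\emph{Suppose $N>1$.} If $c_1(A)$ is positive and divisible by $p$, it is at least $Np\geq2p$. Then $\Sigma_{a,A}$ has degree at most $-2p<-2n$, so it vanishes. Hence $\Sigma_a$ only involves classes with $c_1(A)\leq0$, and by \eqref{eq:power} so does $P(\mu)$. Lemma \ref{lem:dim} gives $P(\mu)=St(\mu)$.

\emph{Suppose $M$ is monotone.} A class $A\neq0$ occurring in $\Sigma_a$ has $c_1(A)\geq p$, so $P_A(a)$ has degree at most zero. It is therefore free of $t$ and $\theta$, and vanishes by (S2). Thus $\Sigma_a(1)=St(a)$. This is a polynomial in $a$ and $t$, so multiplication by it commutes with $\Sigma_a$. Hence $\Sigma_a^n(1)=St(a)^n=K\,St(\mu)$, and \eqref{eq:power} finishes the proof.
\end{proof}

\section{The Point Class is Classical at the Prime Two}\label{sec:two}

In this section $p=2$, and we prove the following.

\begin{proposition}\label{prop:two}
Suppose that $n\in\{2,3\}$, that $N=1$, that $M$ is not monotone, and that the rational product is undeformed. Then $P(\mu)=St(\mu)=t^n\mu$.
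\end{proposition}

For a series $X=\sum X_Aq^A$ of classes or operators, its part of \emph{Chern number $k$} is $X^{(k)}=\sum_{c_1(A)=k}X_Aq^A$. Negative Chern numbers never occur, by Lemma \ref{lem:dim}. We say that a series \emph{lies in} a subspace of $H^*$ if all its coefficients with respect to $q$ and $\theta$ do.

For $e\in H^2(M,\Z)$, let $L_e$ be the sum of the operators $q^A\,e*_A$ over all $A$ with $c_1(A)=0$ and $e\cdot A$ even. It raises cohomological degree by two, and $L_e(1)=e$.

\begin{lemma}\label{lem:curv}
For $e\in H^2(M,\Z)$ and $x$ of even degree,
\[
P(e)=e*e+te,\qquad P(e*x)=\big((e*)^2+tL_e\big)P(x).
\]
\end{lemma}

\begin{proof}
For $A\neq0$, the class $P_A(e)$ has total degree $4-2c_1(A)$, and it lies in $H^{\geq4-2c_1(A)}$ by Lemma \ref{lem:dim}. So it is free of $\theta$, and (S1) and (S2) give the first formula. That formula says $P(e)=(\nabla_e^2+t\nabla_e)(1)$. By (S3) and (S4),
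\[
P(e*x)=\Sigma_xP(e)=(\nabla_e^2+t\nabla_e)P(x).
\]
Since $\partial_e^2=\partial_e$ mod $2$,
\[
\nabla_e^2+t\nabla_e=(e*)^2+t\sum_A(1+e\cdot A)\,q^A\,e*_A .
\]
Only classes with $e\cdot A$ even contribute to the sum, and those with $c_1(A)>0$ drop out by Lemma \ref{lem:div}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Put $a=c_1(M)$. Since $N=1$, there is an integral class $b$ of degree $2n-2$ with $ab=\mu$.

\paragraph{Dimension four.}
Let $x,y$ be integral of even degree, and let $A\neq0$. Then $x*_Ay$ pairs to zero with the integral classes $1$ and $\mu$. If it has degree two, then either $c_1(A)>0$ and Lemma \ref{lem:div}(b) applies, or one of $x,y$ is a multiple of the unit. So $x*_Ay=0$ in all cases. Lemma \ref{lem:curv} now gives
\[
P(\mu)=P(a*b)=(a^2+ta)(b^2+tb)=t^2\mu .
\]

\paragraph{Dimension six.}
If $H^2(M,\Z)$ has rank one, then $c_1(M)$ is a real multiple of $[\omega]$. The multiple is not positive, since $M$ is not monotone, and Lemma \ref{lem:dim} finishes the proof. So assume the rank is at least two. Then every homomorphism $H^2(M,\Z)\to\Z$ kills some class $e$ which is \emph{primitive}, meaning that $ex=\mu$ for some integral $x$. Such an $e$ is nonzero mod $2$.

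Let $T\subset H^2$ be the annihilator of the integral classes in $H^4$. It is zero if $H^*(M,\Z)$ has no $2$-torsion. A class $\tau\in T$ has $\tau\cdot A=0$ for all $A$. By Lemma \ref{lem:div}(a), $\tau*_A=0$ whenever $c_1(A)>0$, and so
\begin{equation}\label{eq:T}
c*\tau\ \text{ lies in }H^4\qquad\text{for }c\in H^2,\ \tau\in T .
\end{equation}

\medskip\noindent\emph{Step 1: $a*b=\mu$, and $c*\mu=0$ for all $c\in H^2$.}
Let $x$ be integral of degree $4$ or $6$, and let $A\neq0$. If $c_1(A)=0$, then $c*_Ax$ has degree at least six, and it vanishes because $\langle c,x,1\rangle_A=0$. If $c_1(A)>0$, then by Lemma \ref{lem:div}(b) it pairs to zero with $H^0$, $H^2$, $H^6$ and the integral classes in $H^4$. Hence $c*_Ax\in T$. So $c*\mu$ lies in $T$, and for integral $x\in H^4$ we have
\begin{equation}\label{eq:tau}
c*x=cx+\tau(c,x),
\end{equation}
where $\tau(c,x)$ lies in $T$ and has Chern number two. Since $a\cdot A=c_1(A)$, Lemma \ref{lem:div}(a) gives $\tau(a,b)=0$. Thus $a*b=\mu$.

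Given $A$ with $c_1(A)>0$, choose a primitive $e$ with $e\cdot A=0$, and an integral $x$ with $ex=\mu$. By \eqref{eq:T} and \eqref{eq:tau}, the $H^2$-component of the identity $c*(e*x)=e*(c*x)$ is
\[
c*\mu=\Big(\int_Mcx\Big)\,e*\mu .
\]
The coefficient of $q^A$ on the right vanishes by Lemma \ref{lem:div}(a). Hence $c*\mu=0$.

It follows that on even cohomology
\[
a*=L+Q,\qquad\text{where }L=L_a=(a*)^{(0)}\text{ and }Q=(a*)^{(1)} .
\]
Indeed, Chern number two drops out by Lemma \ref{lem:div}(a). For $c_1(A)\geq3$, a nonzero $\langle a,x,y\rangle_A$ would have $|x|+|y|\geq10$, so $x$ or $y$ would be $\mu$, contradicting $a*\mu=0$. The operator $Q$ preserves degree and kills $1$, $b$, $\mu$ and $T$. By Lemma \ref{lem:div}(b) it maps $H^2$ into $T$.

\medskip\noindent\emph{Step 2: the part $w$ of $P(b)$ in even cohomology has the form $w=St(b)+ty+z$, where $y$ and $z$ lie in $H^2$ and have Chern numbers two and three respectively.}
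Let $S$ be the block of $\Sigma_b$ from even cohomology to even cohomology, so that $w=S(1)$. It commutes with $\nabla_a$, which preserves parity. By Lemma \ref{lem:dim}, $S^{(0)}$ is cup product with $St(b)=t^2b+t\,Sq^2b$. The image of $S^{(0)}$ lies in the span of $b$ and $\mu$, and the image of $Q$ lies in $T\oplus H^4$. So $QS^{(0)}=S^{(0)}Q=0$, and the part of $[\nabla_a,S]=0$ of Chern number one reads
\[
tS^{(1)}+[L,S^{(1)}]=0 .
\]
Since $L$ is nilpotent, $S^{(1)}=0$.

The coefficients of $w^{(k)}$ have total degree $8-2k$, and by (S2) their $t$-free terms are those of $(b*b)^{(k)}$. These vanish for $k=2$ by Lemma \ref{lem:div}(b), and for $k=4$ because $\langle b,b,\mu\rangle_A=0$. Hence
\[
w=St(b)+ty+z+\lambda,
\]
with $y,z$ as stated and $\lambda=\lambda^{(2)}+\lambda^{(3)}$ lying in $H^0$.

To see that $\lambda=0$, choose a primitive $e$ with $eb=0$. Then $e*b=\tau(e,b)$ has Chern number two, so $P(e*b)$ only has Chern numbers at least four, by (S3). By Lemma \ref{lem:curv} the same holds for $((e*)^2+tL_e)w$. Consider the $H^2$-component of this series in Chern numbers at most three. The term $St(b)$ contributes nothing, because $L_e$ raises degree and $(e*)^2St(b)=t^2\,e*\tau(e,b)$ lies in $H^4$. The terms $y$ and $z$ contribute nothing, because $L_e$ and the parts of $(e*)^2$ of Chern number at most one all raise degree. What remains is
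\[
\lambda^{(2)}te+\big(\lambda^{(3)}te+\lambda^{(2)}(e*e)^{(1)}\big)=0 .
\]
Chern number two gives $\lambda^{(2)}=0$, and then Chern number three gives $\lambda^{(3)}=0$.

\medskip\noindent\emph{Step 3: $P(\mu)$ lies in $H^6$.}
Apply Lemma \ref{lem:curv} to $\mu=a*b$. Since $Q^2=0$ on $H^2$, the part of $P(\mu)$ in even cohomology is
\begin{equation}\label{eq:even}
t^3\mu+(L^2+LQ+QL+tL)(ty+z).
\end{equation}
This lies in $H^4\oplus H^6$. By Lemma \ref{lem:bock} we can therefore write $P(\mu)=v+v'$, with $v$ lying in $H^4\oplus H^5$ and $v'$ in $H^6$.

Let $c\in H^2$. We claim that $\int_M\Sigma_c(\mu)=0$. The classical term $St(c)\mu$ vanishes, and Lemma \ref{lem:dim} excludes the other classes with $c_1(A)\leq1$. For $c_1(A)\geq2$, the class $\Sigma_{c,A}(\mu)$ has total degree at most six. Its $H^6$-component is then free of $\theta$, and vanishes by (S2) because $c*c*\mu=0$. This proves the claim, and hence $\int_M\Sigma_c(v')=0$. Since $\Sigma_cP(\mu)=P(c*\mu)=0$, we get $\int_M\Sigma_c(v)=0$.

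Suppose $v\neq0$, and let $v_Aq^A$ be a nonzero term of least area. The coefficient of $q^A$ in the last equation is
\[
0=\int_MSt(c)\,v_A=t\int_Mc\,v_A .
\]
This holds for all $c\in H^2$, so the $H^4$-component of $v_A$ vanishes. By Lemma \ref{lem:bock} so does its $H^5$-component, a contradiction.

\medskip\noindent\emph{Step 4: conclusion.}
Suppose $P_A(\mu)\neq0$ for some $A\neq0$. This class has total degree $12-2c_1(A)$, so Lemma \ref{lem:dim} and Step 3 give $c_1(A)\in\{2,3\}$. If $c_1(A)=3$, then (S2) gives $P_A(\mu)=\langle\mu,\mu,1\rangle_A\,\mu=0$. The part of \eqref{eq:even} of Chern number two is $t^2Ly+tL(Ly)$. Here $Ly$ lies in $H^4$, so it vanishes by Step 3, and the whole expression is zero. Thus no such $A$ exists.
\end{proof}

\section{Counting Spheres}\label{sec:spheres}

It remains to prove Lemmas \ref{lem:dim}--\ref{lem:bock}. We first recall the construction of \cite{SW}.

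Take a Morse--Smale function with one minimum and one maximum. At a critical point of index $k$, the stable manifold has dimension $k$ and the unstable manifold has codimension $k$. Take a generic compatible $J$, so that the moduli spaces of simple $J$-spheres are regular and their evaluation maps are transverse to all stable and unstable manifolds. The sphere $S^\infty$ has a free $\Z/p$-cell structure with one orbit of cells in each dimension $i$, represented by $\Delta_i$. Choose a generic equivariant family of inhomogeneous terms $\nu_\xi$, for $\xi\in S^\infty$.

The coefficient in $\Sigma_{x,A}(y)$ of the degree $i$ monomial in $t,\theta$ is a count of pairs $(\xi,u)$. Here $\xi\in\Delta_i$, and $u:S^2\to M$ is a solution of $\bar\partial_Ju=\nu_\xi$ in class $A$. The map $u$ sends $0$ to an unstable cycle representing $y$, the $p$ points of a fixed free rotation orbit to an unstable cycle representing $x$, and $\infty$ to the stable manifold of the output. On cohomology the result is independent of the choices.

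\begin{proof}[Proof of Lemma \ref{lem:dim}]
The compactness argument is the one used for the point class in \cite{She1} and \cite[Section 5]{Rez}. By hypothesis, for some $i$ there is a solution over $\Delta_i$ for every generic $\nu$. Let $\nu$ tend to zero. Gromov compactness produces a connected union of $J$-spheres of total class $A$, whose image meets the closures of three stable or unstable manifolds of codimensions $|x|$, $|y|$ and $|z|$. Each closure is contained in a union of such manifolds of at least the same codimension.

Since $A\neq0$, this image is a union of nonconstant simple spheres, in classes $B_j$ with $A=\sum m_jB_j$ and $m_j\geq1$. Regularity gives $c_1(B_j)\geq3-n$, so $c_1(B_j)\geq0$ by semipositivity. Hence $0\leq c_1(B_j)\leq c_1(A)$. Simple spheres in class $B_j$ with one marked point form a manifold of dimension $2n-4+2c_1(B_j)$. By transversality, they miss every stable or unstable manifold of larger codimension. This gives the three bounds.
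\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:div}]
The class $A$ is not a multiple of a class of Chern number zero. So the simple $J$-spheres in class $A$ with $k$ marked points define a pseudocycle in $M^k$, which for $k=3$ computes the three-point invariants \cite[Theorem 6.6.1 and Chapter 7]{MS}. The cases $k=2$ and $k=1$ define invariants $\langle x,y\rangle_A$ and $\langle x\rangle_A$. Each is a count of finitely many spheres, and a generic cycle dual to $c$ has intersection number $c\cdot A$ with each of those spheres. This gives the usual divisor equations, with coefficients in either $\Z$ or $\F_2$:
\[
\langle c,x,y\rangle_A=(c\cdot A)\langle x,y\rangle_A,\qquad \langle c,x\rangle_A=(c\cdot A)\langle x\rangle_A .
\]
Part (a) is immediate. For (b), note that $\omega(A)>0$, so some class in $H^2(M,\Z)$ pairs nontrivially with $A$. The equations over $\Z$ then show that all one-point and two-point invariants of integral classes vanish. Over $\F_2$, they express $\langle c,x,y\rangle_A$ as a multiple of $\langle x,y\rangle_A$, and also as a multiple of $\langle x\rangle_A$ when $|y|=2$. This proves (b).
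\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bock}]
The minimum and the maximum are integral Morse cocycles representing $1$ and $\mu$. The moduli spaces above are oriented. So the count over $\Delta_i$ with these inputs is an integral Morse cochain $s_i$, whose reduction mod $2$ represents the coefficient of $\theta^i$ in $P_A(\mu)$.

Consider the ends of the one-dimensional moduli spaces over $\Delta_{2k}$. As in the construction of $\Sigma_x$ in \cite{SW}, sphere bubbling does not occur in these spaces. Breaking at the output contributes $ds_{2k}$. Breaking at the inputs contributes zero, because the inputs are cocycles. The remaining ends lie over
\[
\partial\Delta_{2k}=\Delta_{2k-1}+\sigma\Delta_{2k-1},
\]
where $\sigma$ generates $\Z/2$. Rotating the domain by $\pi$ identifies the solutions over these two faces. It preserves signs, since it is holomorphic and exchanges two constraints of even codimension. Hence $ds_{2k}=\pm2s_{2k-1}$, which says that the class of $s_{2k-1}$ mod $2$ is the Bockstein of the class of $s_{2k}$ mod $2$.
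\end{proof}

\end{document}
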